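# Exact Switching Barriers for Kinetic Ising Ferromagnets with Dipolar Fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stability of a small ferromagnetic grain is set by the competition between wall energy, the applied field, and the grain's own dipolar field. For kinetic Ising models, the effect of the dipolar field on the lifetime has been estimated by heuristic droplet theory in a mean-field approximation. We treat it rigorously, at every temperature below $T_c$ and in every dimension $d\ge2$, for periodic grains in which the three energies are comparable. The slowest decay rate is given, to leading exponential order, by the deepest well of a sharp-interface free energy. This holds for the full dipole-dipole interaction as well as for its mean-field approximation. For the mean-field model in two dimensions we find the barrier explicitly and prove that switching is asymptotically exponential. The switching field then has a peak at finite size and can vanish again for larger grains. In higher dimensions, at low temperature, the demagnetizing field can arrest a supercritical droplet, and the slowest decay is then exponentially slower than nucleation theory predicts.

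## I. INTRODUCTION

A magnetic grain stores information only as long as thermal agitation fails to reverse it. The usual measure of its stability is the lifetime $\tau$, the first time at which an initially positive magnetization $m$ reaches zero. One expects an Arrhenius law, $\tau\approx\exp(\beta\Delta F)$, and the problem is to find $\Delta F$.

Néel-Brown theory makes $\Delta F$ proportional to the volume. Richards, Sides, Novotny, and Rikvold [1] argued that in strongly anisotropic grains it is set by droplets instead. They distinguished coexistence (CE), single-droplet (SD), and multi-droplet (MD) regions, and represented dipolar forces by a term proportional to $m^2$. Their formulas, and those of the longer study [2], come from phenomenological droplet theory compared with simulations. A later review reported that this term shortens the lifetime without qualitative changes [3].

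Much has since been proved without dipolar forces. Schonmann and Shlosman [4] found the exact nucleation exponent in two dimensions for all $T<T_c$. Gaudillière, Milanesi, and Vares [5] proved an exponential law for the transition time. Cerf and Manzo [6] treated all dimensions as $T\to0$, and the zero-field relaxation rate of a free square was found in Ref. [7]. These works rely on the order-preserving property of ferromagnetic dynamics, which dipolar forces destroy. We know of no rigorous determination of the lifetime exponent at fixed temperature in their presence.

Here we give one for grains of size $L$ in applied and dipolar fields of order $1/L$. This covers the CE region and the adjoining part of the SD region. The main step is to show that the dynamics has no barrier of order $L^{d-1}$ among configurations with nearly the same macroscopic shape.

Several ideas are borrowed. The relation between well depth and relaxation rate is classical for diffusions [8]. We use canonical paths [9], first applied to Ising dynamics in works such as Ref. [7], and two-replica cluster swapping [10]. Lens-shaped saddles on a torus appear in the work of Leung and Zia [11] on a conserved order parameter.

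## II. DROPLET THEORY WITH A DIPOLAR FIELD

### A. The model and the general barrier

Take spins $s_i=\pm1$ on a periodic lattice of side $L$, with

$$
\mathcal H=-J\sum_{\rm n.n.}s_is_j+V,\qquad V=\frac1L\Big[\eta\sum_is_i+\sum_{i,j}K_{ij}s_is_j\Big].\tag{1}
$$

The applied field is $H=-\eta/L$, with $\eta\ge0$. Each spin flips in continuous time at the Metropolis rate $\min(1,e^{-\beta\Delta\mathcal H})$. We write $m=L^{-d}\sum s_i$, and $\tau$ is the first time that $m\le0$.

The kernel $K$ is translation invariant. Its Fourier transform is the restriction to $(2\pi/L)\mathbb Z^d$ of a fixed bounded, real, even function $\hat K$ on the Brillouin zone. We assume that $\hat K$ is continuous for $k\ne0$, and that $\hat K(k)-K_0(k/|k|)\to0$ as $k\to0$ for some continuous $K_0$. The value $\delta=\hat K(0)$ is a separate parameter. Two cases are of interest.

- The **mean-field model** of Ref. [1] has $\hat K=0$ for $k\neq0$ and $\delta\ge0$. Its dipolar energy is $DL^{-d}(\sum s_i)^2$, with $D=\delta/L$.
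- The **full dipole-dipole interaction** on the cubic lattice has $K_0(\nu)\propto\nu_3^2-\frac13$, and $\delta$ is fixed by the demagnetizing factor [12].

Fix $T<T_c$. Let $m^*$ be the spontaneous magnetization and $\sigma(\nu)$ the surface tension of the nearest-neighbor model, and let $\sigma_0$ be the value of $\sigma$ along an axis.

A macroscopic state is a subset $E$ of the unit torus, occupied by the minus phase. Let $u_E=1-2\cdot\mathbf 1_E$, with Fourier coefficients $\hat u_E(q)$. In units of $L^{d-1}$ the free energy is $F=\Sigma+U$, where $\Sigma(E)=\int_{\partial E}\sigma(\nu)$ and

$$
U(E)=m^*\eta\,[\hat u_E(0)-1]+m^{*2}\Big\{\delta\,[\hat u_E(0)^2-1]+\sum_{q\ne0}K_0(q/|q|)\,|\hat u_E(q)|^2\Big\}.\tag{2}
$$

An *$r$-chain at level $\theta$* is a finite sequence of sets with $F\le\theta$, in which consecutive sets differ by a volume of at most $r$. We say that $E$ is *joined* to a family of sets at level $\theta$ if, for every $r>0$, such a chain leads from $E$ to the family.

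Let $\Phi(E)$ be the infimum of the levels at which $E$ is joined to $\mathcal B=\{E':|E'|\ge\frac12\}$. The *depth* of $E$ is $\Delta(E)=\Phi(E)-F(E)$. Put

$$
\Delta_0=\Delta(\emptyset),\qquad \Delta_1=\sup\{\Delta(E):E\ne\emptyset\text{ is a local minimizer of }F\text{ in }L^1\}.
$$

Let $\lambda_1\le\lambda_2$ be the lowest decay rates, that is, the lowest eigenvalues of minus the generator killed at $m\le0$.

A *magnetized initial state* means the Gibbs distribution conditioned on a small fixed neighborhood of the uniform profile $m^*$ (Sec. III A). When $\sum_j|K_{ij}|$ is bounded in $L$, as in the mean-field model, it may also mean the saturated state $s_i\equiv+1$.

**Theorem 1.** *Let $d\ge2$ and $T<T_c$, and let $L\to\infty$.*

*(a) Both $1/\lambda_1$ and the largest mean lifetime over initial configurations equal*

$$
\exp\{\beta L^{d-1}[\max(\Delta_0,\Delta_1)+o(1)]\}.
$$

*(b) From a magnetized initial state, and for each $\epsilon>0$, we have $\tau>\exp[\beta L^{d-1}(\Delta_0-\epsilon)]$ with probability tending to one.*

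*(c) If $\Delta_1<\Delta_0$, then from a magnetized initial state $\lambda_1\langle\tau\rangle\to1$ and $\sup_t|P(\tau>t)-e^{-\lambda_1t}|\to0$.*

### B. The mean-field model in two dimensions

In the mean-field model $U$ depends only on $v=|E|$:

$$
U(v)=-av+bv^2,\qquad b=4m^{*2}\delta,\qquad a=2m^*\eta+b.
$$

Let $W=\{x:x\cdot\nu\le\sigma(\nu)\text{ for all }\nu\}$ be the Wulff shape, and let $w=d|W|^{1/d}$. A Wulff droplet of volume $v$ has free energy

$$
g(v)=wv^{1-1/d}+U(v).
$$

For $d=2$ the Wulff shape is known [13]. It is $W=\{|x_1|\le\sigma_0,\ |x_2|\le\psi(x_1)\}$, where

$$
\cosh\beta\psi(x)+\cosh\beta x=\cosh^2(2\beta J)/\sinh(2\beta J).\tag{3}
$$

Define

$$
\Psi(\kappa)=2\int_{-1/2}^{1/2}\psi(\kappa y)\,dy,\qquad p(v)=\max_{0\le\kappa\le2\sigma_0}[\kappa v+\Psi(\kappa)].\tag{4}
$$

We show below that $p(v)$ is the wall energy of a lens of area $v$ whose tips meet across the periodic boundary. Three barriers compete:

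$$
\Gamma_{\rm nuc}=g(v_c),\qquad\Gamma_{\rm half}=g(\tfrac12),\qquad\Gamma_{\rm lens}=\min_{0\le v\le1/2}[p(v)+U(v)].
$$

Here $v_c$ is the smallest zero of $g'$ in $(0,\frac12)$. If there is none, we set $\Gamma_{\rm nuc}=0$.

**Theorem 2.** *For the mean-field model with $d=2$, $T<T_c$, and $\eta+\delta>0$, we have $\Delta_1<\Delta_0$ and*

$$
\Delta_0=\max\{\Gamma_{\rm nuc},\ \min(\Gamma_{\rm half},\Gamma_{\rm lens})\}.\tag{5}
$$

*Hence the lifetime of a saturated grain is asymptotically exponentially distributed, with mean $\exp\{\beta L[\Delta_0+o(1)]\}$.*

The barrier $\Delta F=L\Delta_0$ interpolates between the CE and SD estimates of Ref. [1]. For small $a$ the lens controls it, and expanding Eq. (4) gives

$$
\Delta F=2\sigma_0L-\frac{\beta m^{*2}}{3\sinh\beta\sigma_0}\,(|H|+2Dm^*)^2L^3+L\,O(a^3).
$$

Now let the scaled size $\delta=LD$ grow at fixed $|H|/D$. Eventually $\Gamma_{\rm half}<0$, so that $\Delta_0=\Gamma_{\rm nuc}$. With $v_0=(w/2a)^2$ we have $v_c>v_0$ and $v_c/v_0\to1$, and $g(v_c)>g(v_0)>w^2/4a$. Therefore $\Delta F$ tends *from above* to

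$$
\Delta F_\infty=\frac{|W|}{2m^*(|H|+2Dm^*)}.\tag{6}
$$

For a waiting time $t$, define the switching field $H_{\rm sw}$ as the smallest $|H|$ with $\beta\Delta F\le\ln t$. Put $\alpha=D\beta^{-1}\ln t$ and $\alpha_\infty=|W|/4m^{*2}$.

The barrier is continuous and nonincreasing in $|H|$, and it is at most $2\sigma_0L$. So $H_{\rm sw}=0$ for small grains. For large grains, Eq. (6) gives two kinds of behavior.

- If $\alpha<\alpha_\infty$, then $H_{\rm sw}/D$ approaches $2m^*(\alpha_\infty/\alpha-1)$ from above. The switching field thus has a peak at finite size, already at leading exponential order.
- The zero-field value of $D\Delta F$ has a maximum $\alpha_{\max}>\alpha_\infty$ at a finite size. If $\alpha_\infty<\alpha<\alpha_{\max}$, then $H_{\rm sw}$ is positive for some intermediate sizes and vanishes for all sufficiently large $\delta$.

### C. Droplet arrest in higher dimensions

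The demagnetizing field weakens as a droplet grows, and the droplet can stop before $m$ reaches zero. Theorem 2 says that in two dimensions the resulting trap is always shallower than the initial well. This fails in higher dimensions.

Assume that a Wulff droplet of volume $\frac12$ fits strictly inside the unit cell, that is, $2|W|>(2\sigma_0)^d$. This holds at low temperature, where $W$ tends to a cube.

**Theorem 3.** *Consider the mean-field model with $d\ge3$ under this assumption. Suppose that $\zeta=(1-1/d)\,2^{1/d}w-2m^*\eta$ is positive. As $\delta\to\infty$ at fixed $\eta$,*

$$
\Delta_0=O(\delta^{1-d}),\qquad\Delta_1\ge\frac{[1+o(1)]\,\zeta^2}{16m^{*2}\delta}.
$$

In physical units the nucleation barrier is $O(D^{1-d})$, whereas the barrier governing $\lambda_1$ is at least of order $L^{d-2}/D$.

## III. DERIVATION OF THE GENERAL BARRIER

Write $n=L^{d-1}$. Constants $C,c>0$ may change from line to line, and all bounds are for large $L$. For a measure $\mu$, $\mu(f;G)$ denotes the integral of $f$ over $G$.

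### A. Equilibrium estimates

We regard a configuration as a step function on the unit torus. On functions with values in $[-1,1]$ we use the weak norm

$$
\|\phi\|=\sup\Big\{\int\phi\chi:\ |\chi|\le1,\ \mathrm{Lip}\,\chi\le1\Big\}.
$$

This space of profiles is compact. We identify $E$ with $m^*u_E$, and set $\Sigma=F=\infty$ on profiles that do not come from a set of finite perimeter. The symbol $A(E,r)$ denotes both the open ball of radius $r$ about $E$ and the configurations in it.

Let $\mu_0$ be the Gibbs measure with $V=0$. We use the following known result [14,15]. For $d\ge2$ and $T<T_c$, every open set $\mathcal O$ and closed set $\mathcal C$ of profiles satisfy

$$
\liminf\frac{\ln\mu_0(\mathcal O)}n\ge-\beta\inf_{\mathcal O}\Sigma,\qquad\limsup\frac{\ln\mu_0(\mathcal C)}n\le-\beta\inf_{\mathcal C}\Sigma.\tag{7}
$$

The references give exponential tightness and local bounds for block-averaged spins in $L^1$. Equation (7) follows because block averaging is negligible in the weak norm.

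We also use three standard geometric facts [14,16]:

- The sublevel sets of $\Sigma$ are compact in $L^1$.
- On the torus, $\Sigma(E)\ge c|E|^{1-1/d}$ for $|E|\le\frac12$.
- In $\mathbb R^d$, $\Sigma(E)\ge w|E|^{1-1/d}$, with equality only for Wulff droplets.

The functional $U$ is bounded and continuous in $L^1$, and $U(E)\ge-C|E|$. Hence $F$ has compact sublevel sets, and $\emptyset$ is its unique minimizer on a small closed ball. In particular $\Delta_0>0$. The conditioned initial state of Theorem 1 refers to such a ball.

Since $\hat K$ is bounded, $|V|\le Cn$, and changing $j$ spins changes $V$ by at most $Cn(j/L^d)^{1/2}$. In particular, all flip rates are at least $e^{-o(n)}$.

**Lemma 1.** *There is a constant $V_0$ with the following property. For every $E$ and $\epsilon>0$ there are $r,c>0$ such that the configurations in $A(E,r)$ with $|V/n-V_0-U(E)|>\epsilon$ have $\mu_0$-probability at most $e^{-cL^d}$.*

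We call these configurations *exceptional*. In the mean-field model there are none for small $r$.

*Proof.* Let $\varrho$ be the spectral measure of the spin covariance in the infinite-volume plus state. It has no atom at $k=0$, because the covariance tends to zero. Set $V_0=m^*\eta+m^{*2}\delta+\int\hat K\,d\varrho$.

If the claim fails, then along a subsequence there are events $G_L\subset A(E,r_L)$, with $r_L\to0$ and $\mu_0(G_L)=e^{-o(L^d)}$, on which the error exceeds $\epsilon$ with a fixed sign. Let $\nu_L=\mu_0(\cdot|G_L)$. Choose lattice functions $u_L=\pm1$ converging to $u_E$ in $L^1$.

The relative entropy of $\nu_L$ is $o(L^d)$, so every limit of its translation averages minimizes the specific free energy. Split the average into translations by sites with $u_L=1$ and by sites with $u_L=-1$. The limit of each part of positive weight is translation invariant. It is also a minimizer, since the specific free energy is affine, and is therefore a Gibbs state [17]. Its magnetization is $\pm m^*$. As every Gibbs state lies stochastically between the minus and plus states, it must be the corresponding pure state.

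Put $\xi=s-m^*u_L$. It follows that the $\nu_L$-mean of $L^{-d}\sum_i\xi_i\xi_{i+z}$ tends to the plus-state covariance for each $z$. So the mean power spectrum of $\xi$ converges weakly to $\varrho$.

Now expand $V/n=\eta m+\sum_k\hat K(k)|m^*\hat u_L(k)+\hat\xi(k)|^2$.

- The mean of the $\xi\xi$ term tends to $\int\hat K\,d\varrho$, since $\hat K$ is bounded and $\varrho$-almost everywhere continuous.
- The coefficients $\hat u_L(2\pi q/L)$ converge to $\hat u_E(q)$ in $\ell^2$. Thus $\eta m$ and the $uu$ term together tend to $U(E)+m^*\eta+m^{*2}\delta$.
- The cross term tends to zero, because $\hat\xi$ is bounded in $\ell^2$ and $\hat\xi(2\pi q/L)\to0$ for each fixed $q$.

Thus $\nu_L(V/n)\to V_0+U(E)$, a contradiction. ∎

From now on we use the unnormalized Gibbs measure $\mu=\mu_0e^{-\beta(V-nV_0)}$. By Lemma 1 and compactness, **Eq. (7) holds for $\mu$ with $F$ in place of $\Sigma$.** The Dirichlet form is

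$$
\mathcal E(f)=\tfrac12\sum_{s,i}\min\{\mu(s),\mu(s^i)\}\,(\nabla_if)^2,\qquad\nabla_if=f(s^i)-f(s),
$$

where $s^i$ is $s$ with spin $i$ flipped.

### B. Removing improbable configurations

Partition the lattice into $N^d$ boxes $Q$ with sides within one of $L/N$, where $N\ge2$ is fixed.

**Lemma 2.** *For every $\epsilon>0$ there is $C_\epsilon$ such that every function splits as $f=f_1+f_2$ with*

$$
\mu(f_1^2)\le e^{\epsilon n}\mathcal E(f),\qquad\max f_2^2\le e^{C_\epsilon n}\mu(f^2).
$$

*Consequently, for every event $G$,*

$$
\mu(f^2;G)\le2e^{\epsilon n}\mathcal E(f)+2e^{C_\epsilon n}\mu(G)\,\mu(f^2).\tag{8}
$$

*Proof.* Let $\Pi_Q$ be conditional expectation under $\mu$ given the spins outside $Q$. Join two configurations that agree outside $Q$ by exchanging their spins in lexicographic order.

At a given step the two hybrids determine the original pair. The product of their weights differs from the original product by a factor of at most $\exp(CN^{-d/2}n)$. This is because only $C(L/N)^{d-1}$ bonds are cut, and only the spins of $Q$ change in $V$. The Cauchy-Schwarz inequality along these paths gives

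$$
\mu\big((f-\Pi_Qf)^2\big)\le\exp(CN^{-d/2}n)\,\mathcal E(f).
$$

Let $f_2=\Pi_{Q_1}\cdots\Pi_{Q_{N^d}}f$. Each $\Pi_Q$ is a contraction in $L^2(\mu)$, so $\|f-f_2\|_2\le\sum_Q\|f-\Pi_Qf\|_2$. For large $N$ this is the first bound.

The conditional law in each box is within a factor $e^{Cn}$ of the zero-field law with free boundaries. The product of these free laws is within a factor $e^{C_Nn}$ of $\mu$. Hence $|f_2|\le e^{C_Nn}\mu(|f|)$, which gives the second bound. ∎

### C. Relaxation at fixed macroscopic shape

Take independent replicas $s,s'$ with law $\mu_0$, and set $s^\pm=(s\pm s')/2$. Then

$$
s_is_j+s'_is'_j=2(s^+_is^+_j+s^-_is^-_j).
$$

Given $s^+$, the variables $s^-$ therefore form an Ising model with coupling $2J$ on the set $\mathcal D=\{s\ne s'\}$.

Open each bond of $\mathcal D$ whose ends have equal $s^-$ with probability $1-e^{-4\beta J}$. Call the set of open bonds $\omega$. The triple $(s,s',\omega)$ has law

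$$
\mathbb P(s,s',\omega)=(\text{a function of }s^+)\,(e^{4\beta J}-1)^{|\omega|}\,\mathbf 1\{s^-\text{ is constant on each cluster}\}.\tag{9}
$$

Let $M_Q,M'_Q$ be the total spins of the two replicas in a box $Q$. Let $X_Q$ count the sites of $\mathcal D\cap Q$ that are connected to the inner boundary $\partial Q$ by open bonds in $Q$.

**Lemma 3.** *For every $\gamma>0$, with probability at least $1-e^{-cL^d}$, all boxes satisfy*

$$
\tfrac12|M_Q+M_Q'|+X_Q\le(m^*+\gamma)|Q|.\tag{10}
$$

*Proof.* At the cost of a factor $e^{Cn}$, we may use free boundary conditions on $Q$. Given $s^+$ and $\omega$, the clusters then carry independent fair signs.

With probability at least $2^{-|\partial Q|-1}$, all boundary clusters take the sign of $\sum_Qs^+$, and the sum over the other clusters does not oppose it. In that case $|M_Q|$ is at least the left side of Eq. (10).

So Eq. (10) fails with probability at most $e^{Cn}$ times the free-boundary probability that $|M_Q|>(m^*+\gamma)|Q|$. The latter is at most $e^{-cL^d}$ by the exponential Chebyshev inequality, since $m^*$ is the one-sided derivative of the pressure at zero field. ∎

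Thus two replicas in the same phase have few sites in large clusters. This lets us exchange them cheaply.

**Lemma 4.** *Let $F(E)<\infty$ and $\epsilon>0$. For every sufficiently small $r$ there is $c>0$ such that, with $A=A(E,r)$ and $\bar f_A=\mu(f;A)/\mu(A)$,*

$$
\mu\big((f-\bar f_A)^2;A\big)\le R(f):=e^{\epsilon n}\mathcal E(f)+e^{-cL^d}\mu(f^2)\tag{11}
$$

*for all $f$.*

*Proof.* It suffices to prove this with $C\epsilon$ in place of $\epsilon$.

*Choice of scales.* Choose a ball $A'=A(E,r')$ on which Lemma 1 holds and for which $\mu_0(A')\le e^{-[\beta\Sigma(E)-\epsilon]n}$. Let $\gamma$ be small compared with $r'$.

Let $u_Q$ be the average of $u_E$ over the cube corresponding to $Q$. Choose $N\ge1/\gamma$ so large that $\sum_Q|Q|(1-|u_Q|)\le\gamma L^d$. Then choose $r<r'$ so small that $\big|M_Q/|Q|-m^*u_Q\big|\le\gamma$ for all $s\in A$ and all $Q$.

Let $\mathcal T$ be the set of triples with $s,s'\in A$ that satisfy Eq. (10). Let $Y$ be the union of the clusters that meet some $\partial Q$. On $\mathcal T$,

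$$
|Y|=\sum_QX_Q\le3\gamma L^d.
$$

Every other cluster lies in the interior of a single box.

*The path.* We exchange the replicas on $\mathcal D$, one site at a time, in two stages.

In the first stage we exchange $\mathcal D\setminus Y$, box after box, in lexicographic order within each box. The open bonds between exchanged and unexchanged sites then lie on the lexicographic cut of the current box. This cut has at most $C\gamma n$ bonds.

For the second stage let $l=\lceil\sqrt\gamma L\rceil$. Cut the direction-1 bonds at positions $z,z+l,z+2l,\dots<L$. For some $z\in\{0,\dots,l-1\}$ this cuts at most $|Y|/l\le3\sqrt\gamma\,n$ open bonds of $Y$. The resulting slabs have width at most $2l$. We exchange $Y$ slab after slab, lexicographically, with the second coordinate leading. The cut inside the current slab has at most $C\sqrt\gamma\,n$ bonds.

Label each step by its stage, by $z$, and by the site $i$ about to be exchanged. Let $S$ be the set already exchanged, and let $s^S,s'^S$ be the hybrids. The path has three properties.

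1. The label and $(s^+,\omega)$ determine $S$.
2. At most $C\sqrt\gamma\,n$ open bonds leave $S$. They belong to a list of at most $Cn/\sqrt\gamma$ bonds determined by the label.
3. Both hybrids lie in $A'$. Indeed, in every box but one, the total spin of a hybrid is within $2X_Q$ of $M_Q$ or of $M_Q'$. So its distance from $E$ is at most $C\gamma<r'$.

*Counting.* Map a triple and a step to $(s^S,s'^S,\omega^S)$, where $\omega^S$ is $\omega$ with the bonds leaving $S$ closed. By Eq. (9), closing $j$ bonds changes the weight by a factor of at most $C^j$. By property 1, the image, the label, and the closed bonds determine the original triple.

By property 2, the sum of $C^j$ over all possible sets of closed bonds is at most $\exp[C\sqrt\gamma\ln(1/\gamma)\,n]$. There are polynomially many labels. Taking $\gamma$ small and using property 3, we obtain for every $\chi\ge0$

$$
\sum_{\mathcal T}\mathbb P(s,s',\omega)\sum_{\rm steps}\chi(s^S,i)\le e^{\epsilon n}\mu_0(A')\sum_i\mu_0\big(\chi(\cdot,i);A'\big).\tag{12}
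$$

*Conclusion.* Call a triple with $s,s'\in A$ *good* if it lies in $\mathcal T$ and its path from $s$ to $s'$ avoids exceptional configurations. The remaining triples with $s,s'\in A$ have probability at most $e^{-cL^d}$. This follows from Lemmas 1 and 3, and from Eq. (12) with $\chi$ the indicator of the exceptional set.

We have

$$
2\mu(A)\,\mu\big((f-\bar f_A)^2;A\big)=\sum_{s,s'\in A}\mu(s)\mu(s')[f(s)-f(s')]^2.
$$

Insert the conditional law of $\omega$ on the right side, and split the sum into good triples and the rest.

For good triples, apply Cauchy-Schwarz along the path. Then use Eq. (12), with $\chi=(\nabla_if)^2$ on nonexceptional configurations and $\chi=0$ otherwise. On nonexceptional configurations of $A'$, the ratio $\mu/\mu_0$ is within a factor $e^{\beta\epsilon n}$ of $e^{-\beta nU(E)}$. The contribution is therefore at most $e^{[-\beta F(E)+C\epsilon]n}\mathcal E(f)$.

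For the other triples, Lemma 2 gives $[f(s)-f(s')]^2\le4f_1(s)^2+4f_1(s')^2+8\max f_2^2$. They contribute at most $8\mu(A)e^{\epsilon n}\mathcal E(f)+e^{-cL^d}\mu(f^2)$.

Dividing by $\mu(A)\ge e^{-[\beta F(E)+\epsilon]n}$ completes the proof. ∎

### D. Proof of Theorem 1

**Wells.** Suppose that $\theta\ge F(E)$ and that, for some $r$, no $r$-chain at level $\theta$ leads from $E$ to $\mathcal B$. Let $\mathcal C$ be the set of endpoints of the $r$-chains at level $\theta$ that start at $E$. It is open and closed in the compact set $\{F\le\theta\}$.

A minimizer $E^*$ of $F$ on $\mathcal C$ is a local minimizer of $F$, since any set within $r$ of it with smaller $F$ would belong to $\mathcal C$. Also $\Delta(E^*)\ge\theta-F(E)$. Two facts follow:

- $\sup_E\Delta(E)=\Delta_*:=\max(\Delta_0,\Delta_1)$.
- Every $E$ is joined to $\mathcal B\cup\{\emptyset\}$ at each level above $F(E)+\Delta_1$. Otherwise we could choose $\mathcal C$ to exclude $\emptyset$ as well.

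These depths are finite, since $\mathcal B$ can always be reached by adding a widening slab.

**Lower bounds on the decay rates.** Fix $\epsilon$. Call a ball $A$ about $E$ *admissible* if Eq. (11) holds and $\mu(A)\le e^{-[\beta F(E)-\epsilon]n}$. All small enough balls are admissible. Let $f$ vanish on $\{m\le0\}$, let $A$ be admissible, and take $\theta=F(E)+\Delta_*+\epsilon$.

Cover $\{F\le\theta\}$ by finitely many admissible balls. Consecutive members of a fine enough chain lie in a common ball. So there is a sequence of balls, starting with $A$, in which neighbors share a set with $F\le\theta$, and the last ball contains such a set from $\mathcal B$.

By Eq. (7), each intersection of neighbors has weight at least $e^{-(\beta\theta+\epsilon)n}$. The same holds for the part of the last ball where $m<0$. To see this, add a small cube to the final set if its volume is exactly $\frac12$. Applying Eq. (11) on these intersections gives

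$$
\bar f_A^{\,2}\le Ce^{(\beta\theta+\epsilon)n}R(f),\qquad\text{and so}\qquad\mu(f^2;A)\le e^{(\beta\Delta_*+C\epsilon)n}R(f).
$$

Now choose $\theta'$ with $\beta\theta'>C_\epsilon$, and cover $\{F\le\theta'\}$ by finitely many admissible balls. Their complement has weight at most $e^{-\beta\theta'n}$, so Eq. (8) applies to it. Summing,

$$
\mu(f^2)\le e^{(\beta\Delta_*+C\epsilon)n}\mathcal E(f)+o(1)\,\mu(f^2).
$$

If we also require $\bar f_{A_0}=0$ for one admissible ball $A_0$ about $\emptyset$, the chains may end at $\emptyset$. Then $\Delta_1$ replaces $\Delta_*$. The min-max principle gives

$$
\lambda_1\ge e^{-[\beta\Delta_*+o(1)]n},\qquad\lambda_2\ge e^{-[\beta\Delta_1+o(1)]n}.\tag{13}
$$

**Bottlenecks.** Let $F(E)<\theta<\Phi(E)$, and take $\mathcal C$ as above. It is at positive distance from the rest of $\{F\le\theta\}$ and from $\{m\le0\}$.

Let $G$ be a small neighborhood of $\mathcal C$ of fixed radius. Let $\partial G$ be the configurations in $G$ that can leave it by one flip. They lie in a closed shell on which $F>\theta$, so $\mu(\partial G)\le e^{-\beta\theta n}$. The test function $\mathbf 1_G$ gives

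$$
\lambda_1\le L^d\mu(\partial G)/\mu(G)\le e^{-[\beta(\theta-F(E))-o(1)]n}.
$$

Together with Eq. (13), this determines the exponent of $\lambda_1$.

From any configuration, $P(\tau>t)\le e^{CL^d-\lambda_1t}$. From a quasi-stationary distribution of rate $\lambda_1$, the mean lifetime is $1/\lambda_1$. This proves (a).

**The conditioned initial state.** Take $E=\emptyset$ and $0<\theta<\Delta_0$, and start from $\mu(\cdot|A_0)$ for a small ball $A_0$ about $\emptyset$. This distribution concentrates on $G$.

Its density with respect to $\mu$ stays below $1/\mu(A_0)=e^{o(n)}$ at all times. The probability of a jump out of $G$ by time $t$ is therefore at most $tL^de^{o(n)}\mu(\partial G)$. This proves (b) for the conditioned state.

**The saturated initial state.** If $\sum_j|K_{ij}|\le C$, the local field due to $V$ is at least $-\eta'/L$ for a constant $\eta'$. Under the standard coupling, our process dominates the nearest-neighbor process in the field $-\eta'/L$, spin by spin.

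Start the latter from its Gibbs measure conditioned on a small ball about $\emptyset$. Its free energy is positive on the closed ball except at $\emptyset$. By the argument just given, it stays in the ball up to a time $e^{c_1n}$ with probability tending to one, for some $c_1>0$. Its density remains at most $e^{o(n)}$, so at each such time it concentrates near $\emptyset$. Hence, for our process and every $r>0$,

$$
P(\tau\le e^{c_1n})\to0,\qquad\sup_{t\le e^{c_1n}}P\big(m(t)<m^*-r/2\big)\to0.\tag{14}
$$

Let $\rho_t$ be the density of our process with respect to $\mu$. The entropy $\mu(\rho_t\ln\rho_t)$ has a range of at most $CL^d$, and it decreases at a rate of at least $4\mathcal E(\sqrt{\rho_t})$. For $\epsilon<c_1/2$ there is thus a time $t\le e^{2\epsilon n}$ with

$$
\mathcal E(\sqrt{\rho_t})\le CL^de^{-2\epsilon n}.
$$

Take a small admissible ball $A_0=A(\emptyset,r)$. The closed set $\{m\ge m^*-r/2\}\setminus A_0$ contains no profile of finite $F$, so its weight decays faster than any exponential in $n$. Equation (8) with $f=\sqrt{\rho_t}$, together with Eq. (14), gives $\mu(\rho_t;A_0)\to1$.

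Lemma 4 then shows that $\sqrt{\rho_t}$ is within $o(1)$ of a constant in $L^2(\mu;A_0)$. So the law at time $t$ is within $o(1)$ of $\mu(\cdot|A_0)$ in total variation. The previous case and the Markov property complete (b).

**The exponential law.** The spectral expansion gives

$$
P(\tau>t)=c_Le^{-\lambda_1t}+O(e^{CL^d-\lambda_2t}).
$$

Suppose that $\Delta_1<\Delta_0$, and put $t_1=\exp[\beta n(\Delta_0+\Delta_1)/2]$. By Eq. (13), the remainder and its time integral are negligible for $t\ge t_1$. By (a), $\lambda_1t_1\to0$, and by (b), $P(\tau>t_1)\to1$. Hence $c_L\to1$, and (c) follows. ∎

## IV. EVALUATION OF THE BARRIERS

### A. Paths in two dimensions

The set $W$ contains the square with vertices $(\pm\sigma_0,0)$ and $(0,\pm\sigma_0)$. So $|W|\ge2\sigma_0^2$, and every Wulff droplet of area at most $\frac12$ fits in the unit cell.

For $0<\kappa\le2\sigma_0$ consider the lens

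$$
|x_1|\le\tfrac12,\qquad|x_2|\le[\psi(\kappa x_1)-\psi(\kappa/2)]/\kappa.
$$

It fits in the cell by the concavity of $\psi$. Integration by parts shows that its area is $v=-\Psi'(\kappa)$. This increases from $0$ to $|W|/4\sigma_0^2\ge\frac12$.

On its arcs, $\sigma(\nu)=\kappa x_1\nu_1+\psi(\kappa x_1)|\nu_2|$. Its wall energy is therefore $\kappa v+\Psi(\kappa)=p(v)$, and $p'(v)=\kappa$. The lens lies inside $W/\kappa$, so $\kappa^2v\le|W|$. With the Wulff inequality, this shows that the convex function $g_{\rm lens}=p+U$ satisfies

$$
g_{\rm lens}\ge g,\qquad g_{\rm lens}'\le g'\qquad\text{on }(0,\tfrac12].\tag{15}
$$

Since $g'$ is strictly convex, it has at most two zeros, and $\max_{[0,v]}g\le\max\{\Gamma_{\rm nuc},g(v)\}$. Growing a Wulff droplet to area $\frac12$ thus gives $\Delta_0\le\max(\Gamma_{\rm nuc},\Gamma_{\rm half})$.

Alternatively, grow the droplet only to the area $v$ that minimizes $g_{\rm lens}$, and continue in three steps.

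1. Deform it into the lens through Minkowski combinations of the two shapes, each shrunk to area $v$. In the plane $\Sigma$ is linear under Minkowski addition, and the Brunn-Minkowski inequality shows that the area before shrinking is at least $v$. So $\Sigma\le p(v)$ throughout.
2. Interpolate the half-height $y(x_1)$ of the lens linearly to the constant $v/2$. The area is fixed, and $2\int\sigma(y',1)\,dx_1$ is convex in $y$. Its final value is $2\sigma_0\le p(v)$, so again $\Sigma\le p(v)$.
3. Widen the resulting strip. This lowers $F$, because $U$ decreases on $[0,\frac12]$.

This route gives $\Delta_0\le\max(\Gamma_{\rm nuc},\Gamma_{\rm lens})$. The two routes prove the upper bound in Eq. (5).

### B. No path is lower

For a set $E$ of finite perimeter, let $h(x)$ be the length of its vertical section at $x_1=x$. Let $I=\{x:0<h(x)<1\}$. We claim that

$$
\Sigma(E)\ge p(|E|)-2\sigma_0\,[\operatorname{ess\,inf}h+1-|I|].\tag{16}
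$$

Cut the torus along a generic vertical line $x_1=x$, and use a horizontal coordinate $y\in(-\frac12,\frac12)$. Since $(\kappa y,\pm\psi(\kappa y))\in W$,

$$
\sigma(\nu)\ge\kappa y\,\nu_1+\psi(\kappa y)|\nu_2|.
$$

Integrate over $\partial E$. By the divergence theorem the first term gives $\kappa[|E|-h(x)]$. Almost every section over $I$ has at least two boundary points, so the second term gives at least $\Psi(\kappa)-2\sigma_0(1-|I|)$. Optimizing over $x$ and $\kappa$ proves Eq. (16). The same bound holds for horizontal sections.

Call $E$ *confined* if its empty vertical sections and its empty horizontal sections both have positive measure. Cutting along such sections gives a planar set, so $F(E)\ge g(|E|)$.

Consider an $r$-chain from $\emptyset$, stopped when it first reaches $\mathcal B$. If all its members are confined, its level is at least $\max(\Gamma_{\rm nuc},\Gamma_{\rm half})-o(1)$ as $r\to0$.

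Otherwise, let $E'$ be its first unconfined member, and let $E$ be the member before it. There are two cases.

- In one direction, the empty sections of $E$ have measure at most $\sqrt r$. A confined set has no full sections, so Eq. (16) gives $\Sigma(E)\ge p(|E|)-2\sigma_0\sqrt r$.
- In both directions, the empty sections of $E$ have measure greater than $\sqrt r$. Take a direction in which $E'$ has no empty sections. Since $|E\triangle E'|\le r$, we have $\operatorname{ess\,inf}h\le\sqrt r$ for $E'$. Every section of $E$ is shorter than $1-\sqrt r$, so the full sections of $E'$ have measure at most $\sqrt r$. Equation (16) gives $\Sigma(E')\ge p(|E'|)-4\sigma_0\sqrt r$.

In both cases some member, of area $v\le\frac12+r$, has $F\ge g_{\rm lens}(v)-o(1)$, and all earlier members are confined. The level is therefore at least $\Gamma_{\rm lens}-o(1)$.

It is also at least $\Gamma_{\rm nuc}-o(1)$. If $v>v_c$, the confined part of the chain passes within $r$ of the area $v_c$. If $v\le v_c$, convexity and Eq. (15) give $g_{\rm lens}(v)\ge g_{\rm lens}(v_c)\ge g(v_c)$. This proves Eq. (5).

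### C. The second well

Let $E$ be a local minimizer with $0<v=|E|<\frac12$. Since $U$ is Lipschitz, $\Sigma(E)\le\Sigma(E')+C|E\triangle E'|$ for all nearby $E'$.

By Eq. (3), $\partial W$ is smooth with positive curvature, so $\sigma$ is smooth and uniformly elliptic. For such $\sigma$, the boundary of a planar set with this almost-minimizing property is a $C^1$ curve without singular points [18]. So $\partial E$ consists of finitely many disjoint closed curves.

The Euler-Lagrange equation says that $\nabla\sigma(\nu)-\kappa x$ is constant along each curve, where $\kappa=a-2bv>0$. As $\nabla\sigma(\nu)\in\partial W$, each curve bounds a translate of $W/\kappa$. Thus $E$ is a union of disjoint equal droplets.

There can be only one droplet. Otherwise, moving area from one to another would lower $\Sigma$, by the strict concavity of $\sqrt v$. So $E$ is a Wulff droplet whose area $v_m$ is a local minimum of $g$, with $v_c<v_m<\frac12$.

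If there is no such $v_m$, then $\Delta_1=0<\Delta_0$. Otherwise, growing the droplet gives $\Delta_1\le g(\frac12)-g(v_m)$, and we compare this with $g(v_c)$.

Put $x=\sqrt{v_c/v_m}\in(0,1)$, $y=x+x^2$, and $z=\sqrt{v/v_m}$. The stationary points of $g$ at $z=x$ and $z=1$ fix its coefficients:

$$
g=bv_m^2\,[z^4-2(1+y)z^2+4yz],\qquad a/2b=(1+y)v_m.
$$

Since $a\ge b$, the area $\frac12$ corresponds to some $z\le\sqrt{1+y}$. In units of $bv_m^2$, and using $\sqrt{1+y}\ge1+x/2$,

$$
g(\tfrac12)-g(v_m)\le4y\big(\sqrt{1+y}-1\big)-y^2\le x^2(1+x)^2\,\frac{4-x}{4+x}.
$$

In the same units, $g(v_c)=x^2(2+2x-x^2)$. Now

$$
(4+x)(2+2x-x^2)-(4-x)(1+x)^2=4+3x-4x^2>0.
$$

Hence $\Delta_1<\Gamma_{\rm nuc}\le\Delta_0$. With Theorem 1, this proves Theorem 2. ∎

### D. Higher dimensions

On $[0,\frac12]$ we have $g(v)\le wv^{1-1/d}-bv/2$. Growing a Wulff droplet therefore gives $\Delta_0=O(b^{1-d})$.

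Let $\operatorname{dist}(E)$ be the $L^1$ distance from $E$ to the translates of the Wulff droplet of volume $\frac12$. We claim that, for some $r_0>0$ independent of $b$,

$$
\operatorname{dist}(E)\le r_0\quad\Longrightarrow\quad\Sigma(E)\ge w|E|^{1-1/d},\tag{17}
$$

with equality only for Wulff droplets.

To prove this, suppose that $\operatorname{dist}(E)\le r_0$ and $\Sigma(E)\le w|E|^{1-1/d}$. Let $Q_t$ be the cube of side $t$ centered on the nearest half-volume droplet. It contains that droplet for $t\ge t_0$, where $t_0<1$. Put $y(t)=|E\setminus Q_t|$, so that $y(t_0)\le r_0$.

Cut $E$ along $\partial Q_t$. Apply the Wulff inequality inside and the isoperimetric inequality of the torus outside. For almost every $t\in(t_0,1)$,

$$
\Sigma(E)+C|y'|\ge w(|E|-y)^{1-1/d}+cy^{1-1/d}.
$$

For small $r_0$ this implies $-y'\ge c\,y^{1-1/d}$, so $y$ vanishes at some $t<1$. Thus $E$ lies in a cube, and it is a Wulff droplet by the equality case in $\mathbb R^d$. This proves Eq. (17).

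For $0\le y\le r_0$,

$$
g(\tfrac12-y)-g(\tfrac12)=-\zeta y+[b+O(1)]\,y^2.\tag{18}
$$

Let $E_*$ be the Wulff droplet of volume $\frac12-\zeta/2b$. Then $g(\frac12)-F(E_*)=[1+o(1)]\zeta^2/4b$.

Follow an $r$-chain from $E_*$, with $r<r_0/2$, until it first reaches $\mathcal B$ or $\operatorname{dist}\ge r_0/2$. Equation (17) applies to the last member $E$. There are three cases.

- If $E\in\mathcal B$, then $F(E)\ge g(\frac12)-o(1)$ as $r\to0$.
- If $|E|<\frac12-r_0/4$, then $F(E)>g(\frac12)$ for large $b$, by Eq. (18).
- Otherwise $E$ lies in a closed family that does not depend on $b$ and contains no Wulff droplet. By compactness and lower semicontinuity, $\Sigma(E)$ exceeds the bound in Eq. (17) by a fixed $c_0>0$. Then $F(E)\ge g(\frac12)+c_0-O(1/b)$.

Thus $\Phi(E_*)\ge g(\frac12)$ for large $b$, and $\max(\Delta_0,\Delta_1)\ge[1+o(1)]\zeta^2/4b$. For $d\ge3$ this exceeds $\Delta_0=O(b^{1-d})$, so the bound applies to $\Delta_1$. This proves Theorem 3. ∎

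## V. CONCLUSION

We have shown that the slowest decay of a magnetized kinetic Ising grain is governed by the sharp-interface free energy, including its full dipolar part, at all temperatures below $T_c$. For the two-dimensional Hamiltonian of Ref. [1], Eq. (5) gives the exact leading barrier and switching is asymptotically exponential. The demagnetizing field changes the behavior qualitatively: it can remove the switching field of large grains, and for $d\ge3$ it can create a trap deeper than the initial well.

The results concern leading exponential orders at fixed $L|H|$ and $LD$. They give no prefactors and do not reach the MD region. For the full dipolar kernel the barrier remains a variational quantity, and the saturated initial state is not covered by parts (b) and (c) of Theorem 1. In Theorem 3 we have not determined how often a saturated grain falls into the deeper trap.

## REFERENCES

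[1] H. L. Richards, S. W. Sides, M. A. Novotny, and P. A. Rikvold, arXiv:cond-mat/9508031.

[2] H. L. Richards, M. A. Novotny, and P. A. Rikvold, Phys. Rev. B **54**, 4113 (1996); arXiv:cond-mat/9512110.

[3] *Nucleation Theory of Magnetization Switching in Nanoscale Ferromagnets*, arXiv:cond-mat/9705189, Sec. 3.2.

[4] R. H. Schonmann and S. B. Shlosman, Commun. Math. Phys. **194**, 389 (1998).

[5] A. Gaudillière, P. Milanesi, and M. E. Vares, arXiv:1809.07044.

[6] R. Cerf and F. Manzo, Ann. Probab. **41**, 3697 (2013).

[7] F. Martinelli, J. Stat. Phys. **76**, 1179 (1994); F. Cesi, G. Guadagni, F. Martinelli, and R. H. Schonmann, J. Stat. Phys. **85**, 55 (1996).

[8] R. Holley, S. Kusuoka, and D. Stroock, J. Funct. Anal. **83**, 333 (1989).

[9] M. Jerrum and A. Sinclair, SIAM J. Comput. **18**, 1149 (1989).

[10] L. Chayes, J. Machta, and O. Redner, J. Stat. Phys. **93**, 17 (1998); S. Sheffield, *Random Surfaces*, Astérisque **304** (2005).

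[11] K. Leung and R. K. P. Zia, J. Phys. A **23**, 4593 (1990).

[12] M. H. Cohen and F. Keffer, Phys. Rev. **99**, 1128 (1955).

[13] J. E. Avron, H. van Beijeren, L. S. Schulman, and R. K. P. Zia, J. Phys. A **15**, L81 (1982).

[14] T. Bodineau, D. Ioffe, and Y. Velenik, J. Math. Phys. **41**, 1033 (2000), Parts 1 and 2, which treat the torus. See also T. Bodineau, Commun. Math. Phys. **207**, 197 (1999), and R. Cerf and Á. Pisztora, Ann. Probab. **28**, 947 (2000).

[15] The coarse-graining hypotheses of Ref. [14] hold for all $T<T_c$ by T. Bodineau, Probab. Theory Relat. Fields **132**, 83 (2005) and **135**, 153 (2006); for $d=2$ see O. Couronné and R. J. Messikh, Stoch. Process. Appl. **113**, 81 (2004).

[16] I. Fonseca and S. Müller, Proc. R. Soc. Edinburgh A **119**, 125 (1991).

[17] H.-O. Georgii, *Gibbs Measures and Phase Transitions* (de Gruyter, Berlin, 1988), Chap. 15.

[18] F. J. Almgren, R. Schoen, and L. Simon, Acta Math. **139**, 217 (1977); E. Bombieri, Arch. Ration. Mech. Anal. **78**, 99 (1982). See also G. De Philippis and F. Maggi, arXiv:1402.0549.
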